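# The rank–crank PDE from two reflections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short formal proof of the rank–crank partial differential equation of Atkin and Garvan. The coefficients of its two sides satisfy the same two reflection rules, and these rules determine them by induction. The proof uses only the definition of the rank, the crank product, and Euler's product for the partition function.

## 1. The theorem

The *rank* of a partition is its largest part minus its number of parts. The empty partition has rank $0$. Write $(q)_\infty=\prod_{j\ge1}(1-q^j)$, and put

$$
P=\sum_{n\ge0}p(n)q^n=\frac1{(q)_\infty},\qquad
R=\sum_{\lambda}z^{\operatorname{rank}\lambda}q^{|\lambda|},\qquad
C=\prod_{j\ge1}\frac{1-q^j}{(1-zq^j)(1-z^{-1}q^j)},
$$

where $\lambda$ runs over all partitions. As usual, $C$ is called the crank generating function: for $n\ge2$, its coefficient of $z^mq^n$ counts the partitions of $n$ with crank $m$ [1]. We use only the product. Let

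$$
R^*=\frac{R}{1-z},\qquad C^*=\frac{C}{1-z},\qquad
\delta_z=z\frac{\partial}{\partial z},\qquad \delta_q=q\frac{\partial}{\partial q}.
$$

**Theorem** (Atkin–Garvan [3, Theorem 1.1]). *We have*

$$
z(q)_\infty^2\,(C^*)^3=\left(3\delta_q+\tfrac12\delta_z+\tfrac12\delta_z^2\right)R^* \tag{1}
$$

*and*

$$
z(q)_\infty^2\,C^3=\left(3(1-z)^2\delta_q+\tfrac12(1-z)^2\delta_z^2-\tfrac12(z^2-1)\delta_z+z\right)R. \tag{2}
$$

### Previous proofs

All earlier proofs known to me begin with some form of the Lambert series expansion

$$
R^*=\frac1{(q)_\infty}\sum_{k\in\mathbb Z}\frac{(-1)^kq^{k(3k+1)/2}}{1-zq^k}, \tag{L}
$$

which is itself a theorem.

Atkin and Garvan [3] differentiate twice a three-variable elliptic function identity of Watson and of Atkin and Swinnerton-Dyer [4, (5.1)]. Chan, Dixit and Garvan [8] extend this method to equations of higher order.

The simplest earlier proofs I know are those of Bringmann and Zwegers [7, §3.1] and Zwegers [10, case $l=3$]. The first writes $R^*$ as a combination of two Lerch sums and a theta quotient. The second uses a level 3 Appell function and the pentagonal number theorem. Both apply the heat operator to the elliptic transformation laws, cancel the poles with the cube of a theta function, and use Liouville's theorem. They then evaluate the resulting constant.

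Bringmann, Creutzig and Rolen [6] place the identity in a general theory of Jacobi forms of negative index.

### What is new

The contribution of this note is a proof of the full theorem directly from the definitions of $R$ and $C$. It uses no Lambert series formula for $R$, no theta function identity, no $q$-hypergeometric summation and no complex analysis.

On the rank side we need two elementary symmetries due to Dyson [9]; see also [5, (1.18)–(1.19)]. We reprove them in a few lines. The new observation is that the product in (1) has matching symmetries, both visible from its factors, and that this already proves the theorem.

Dyson used his symmetries as the first step in deriving the rank formula behind (L). The proof below keeps only that first step. Two substitutions in a product and one induction replace both the rest of that derivation and the elliptic function argument.

## 2. The proof

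We work in $\mathbb Z((z))[[q]]$, so $1/(1-z)=1+z+z^2+\cdots$. For integers $m,n$, let $r(m,n)$ be the number of partitions of $n$ with rank **at most** $m$. Then $R^*=\sum r(m,n)z^mq^n$. Put

$$
F=z(q)_\infty^2(C^*)^3=\sum_{m,n}f(m,n)z^mq^n,
\qquad
h(m,n)=3n+\frac{m(m+1)}2 .
$$

The numbers $r(m,n)$, $f(m,n)$ and $p(n)$ are zero for $n<0$. The operator in (1) multiplies $z^mq^n$ by $h(m,n)$, so (1) says exactly that

$$
f(m,n)=h(m,n)\,r(m,n)\qquad\text{for all } m,n. \tag{3}
$$

### Step 1. Two reflections for the rank

We claim that

$$
r(m,n)+r(-m-1,n)=p(n)\qquad(m\ge0), \tag{4}
$$

$$
r(-m,n)=r(m+2,\,n-m-1)\qquad(m\ge1). \tag{5}
$$

Conjugation negates the rank, so $r(-m-1,n)$ counts the partitions of $n$ with rank greater than $m$. This gives (4).

For (5), sort the partitions on each side by their number of parts, and delete the first column of the Ferrers diagram.

- A partition counted on the left is nonempty. It therefore has $k+m+1$ parts for some $k\ge0$, each at most $k+1$. What remains is an arbitrary diagram of size $n-m-1-k$ with at most $k+m+1$ rows and at most $k$ columns.
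- A partition counted on the right has $k\ge0$ parts, each at most $k+m+2$. What remains is an arbitrary diagram of size $n-m-1-k$ with at most $k$ rows and at most $k+m+1$ columns.

For each $k$, conjugation matches these two sets of diagrams. This gives (5).

### Step 2. The same reflections for the product

We claim that

$$
f(m,n)+f(-m-1,n)=h(m,n)\,p(n)\qquad(m\ge0), \tag{6}
$$

$$
f(-m,n)=f(m+2,\,n-m-1)\qquad(m\ge1). \tag{7}
$$

For (6), put $t=z-2+z^{-1}=(1-z)^2/z$. We have

$$
(1-zq^j)(1-z^{-1}q^j)=(1-q^j)^2-tq^j
$$

and

$$
\sum_{j\ge1}\frac{q^j}{(1-q^j)^2}=\sum_{i,j\ge1}iq^{ij}=\sum_{i\ge1}\frac{iq^i}{1-q^i}=\frac{\delta_qP}{P}.
$$

Expanding in powers of $t$ therefore gives

$$
(q)_\infty^2C^3=P\prod_{j\ge1}\left(1-\frac{tq^j}{(1-q^j)^2}\right)^{-3}=P+3t\,\delta_qP+t^2H
$$

for some $H\in\mathbb Z[t][[q]]$. Multiply by $z/(1-z)^3$:

$$
\begin{aligned}
F&=\frac{zP}{(1-z)^3}+\frac{3\,\delta_qP}{1-z}+(z^{-1}-1)H\\
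&=\sum_{m,n\ge0}h(m,n)\,p(n)\,z^mq^n+(z^{-1}-1)H .
\end{aligned}
$$

Write $H=\sum_m H_m(q)z^m$. Since $t$ is unchanged by $z\mapsto z^{-1}$, we have $H_{-m}=H_m$. The coefficients of $z^m$ and $z^{-m-1}$ in $(z^{-1}-1)H$ are thus $H_{m+1}-H_m$ and $H_m-H_{m+1}$. Their sum is zero, which gives (6).

For (7), put $x=z$ and $y=q/z$. Then

$$
\frac Fz=\prod_{j\ge1}\frac{(1-x^jy^j)^5}{(1-x^jy^{j-1})^3\,(1-x^{j-1}y^j)^3}
$$

is a power series symmetric in $x$ and $y$. Its coefficient of $x^ay^b=z^{a-b}q^b$ is $f(a-b+1,b)$. Equating the coefficients of $x^{n-m-1}y^n$ and $x^ny^{n-m-1}$ gives (7). If an exponent is negative, both coefficients are zero.

### Step 3. Induction

The weight $h$ is invariant under both reflections:

$$
h(-m-1,n)=h(m,n),\qquad
h(-m,n)=3n+\frac{m(m-1)}2=h(m+2,\,n-m-1).
$$

By (4)–(7), the difference $e=f-hr$ therefore satisfies

$$
e(-m,n)=e(m+2,\,n-m-1)\quad(m\ge1),
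\qquad
e(m,n)=-e(-m-1,n)\quad(m\ge0).
$$

We have $e(\,\cdot\,,n)=0$ for $n<0$. Let $n\ge0$, and suppose that $e(\,\cdot\,,n')=0$ for all $n'<n$. The first relation shows that $e(m,n)=0$ for all $m<0$. The second then shows that $e(m,n)=0$ for all $m\ge0$. This proves (3), and hence (1).

### The second form

Equation (2) is (1) multiplied by $(1-z)^3$. To check this, let $D$ be the operator in (1) and let $s=1/(1-z)$. Then $\delta_zs=z/(1-z)^2$ and $Ds=z/(1-z)^3$. The product rule

$$
D(sR)=s\,DR+(\delta_zs)(\delta_zR)+(Ds)R
$$

gives

$$
(1-z)^3DR^*=(1-z)^2DR+z(1-z)\,\delta_zR+zR .
$$

Since $\tfrac12(1-z)^2+z(1-z)=-\tfrac12(z^2-1)$, this is the right side of (2). ∎

## 3. Remarks

**Analytic form.** The formal identities imply the identities between functions. Since $|\operatorname{rank}\lambda|\le|\lambda|$, the series $R$, like the expansion of $C$, converges absolutely and locally uniformly for $|q|<\min(|z|,|z|^{-1})$. So (2) holds on this domain, and (1) holds there for $z\ne1$. Both persist under meromorphic continuation.

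**Sources of the ideas.** Relations (4) and (5) are Dyson's [9]. Expanding products like $C$ in powers of $t$ is a standard device; compare Andrews and Rose [2]. The linear term of that expansion is equivalent to Dyson's formula $2np(n)$ for the second crank moment [3, (4.10)], which we did not assume. The invariance of $h$ is the coefficient form of the compatibility between the heat operator and elliptic transformations used in [7, 10]. The induction in Step 3 takes the place of Liouville's theorem in those papers.

## References

1. G. E. Andrews and F. G. Garvan, *Dyson's crank of a partition*, Bull. Amer. Math. Soc. 18 (1988), 167–171.
2. G. E. Andrews and S. C. F. Rose, *MacMahon's sum-of-divisors functions, Chebyshev polynomials, and quasi-modular forms*, J. Reine Angew. Math. 676 (2013), 97–103.
3. A. O. L. Atkin and F. G. Garvan, *Relations between the ranks and cranks of partitions*, Ramanujan J. 7 (2003), 343–366; arXiv:math/0208050.
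4. A. O. L. Atkin and H. P. F. Swinnerton-Dyer, *Some properties of partitions*, Proc. London Math. Soc. (3) 4 (1954), 84–106.
5. A. Berkovich and F. G. Garvan, *Some observations on Dyson's new symmetries of partitions*, J. Combin. Theory Ser. A 100 (2002), 61–93; arXiv:math/0203111.
6. K. Bringmann, T. Creutzig and L. Rolen, *Negative index Jacobi forms and quantum modular forms*, Res. Math. Sci. 1 (2014); arXiv:1401.7189.
7. K. Bringmann and S. Zwegers, *Rank-crank type PDE's and non-holomorphic Jacobi forms*, Math. Res. Lett. 17 (2010); arXiv:0807.3603.
8. S. H. Chan, A. Dixit and F. G. Garvan, *Rank-crank type PDEs and generalized Lambert series identities*, Ramanujan J. 31 (2013); arXiv:1201.1663.
9. F. J. Dyson, *A new symmetry of partitions*, J. Combin. Theory 7 (1969), 56–61.
10. S. Zwegers, *Rank-crank type PDE's for higher level Appell functions*, Acta Arith. 144 (2010); arXiv:0908.4007.
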